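\documentclass[runningheads]{llncs}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{obs}[thm]{Observation}
\newtheorem{defin}[thm]{Definition}

\title{\bf Plane Star-Forests beyond Convex Position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Pach, Saghafian, and Schnider proved that $n-1$ plane star-forests are needed to decompose a complete convex geometric graph on $n$ vertices. We extend their theorem to a min-max formula for a class of geometric graphs on arbitrary point sets. We also show that among complete geometric graphs with $n$ vertices and $h<n$ extreme points, the smallest possible number of plane star-forests is exactly $\max\{h,\lceil n/2\rceil+1\}$. If each forest may have at most $k$ stars, we determine this number exactly for $k\ne3$, and up to an additive error of $2$ for $k=3$.
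\end{abstract}

\section{Introduction}\label{intro}
The edges of any graph can be partitioned into stars, and the least number of stars needed is the size of a smallest vertex cover. If a part may consist of several vertex-disjoint stars, one can often do much better. For $K_n$ with $n\ge4$, Akiyama and Kano~\cite{AkK85} showed that the number of parts drops from $n-1$ to $\lceil n/2\rceil+1$. How much of this gain survives if the graph is drawn in the plane and edges of the same part must not cross?
\smallskip

The vertices of a \emph{geometric graph} are points in the plane with no three on a line, and its edges are straight-line segments. Its \emph{extreme points} are the corners of the convex hull of its vertex set. It is \emph{convex} if all vertices are extreme, and \emph{plane} if no two edges cross. A \emph{star-forest} is a union of vertex-disjoint stars, and a \emph{$k$-star-forest} is a union of at most $k$ of them. A \emph{decomposition} of a graph is a partition of its edge set.

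Answering a question of Dujmovi\'c and Wood~\cite{DuW07}, Pach, Saghafian, and Schnider~\cite{PSS} proved that in convex position nothing is gained: a complete convex geometric graph on $n$ vertices requires $n-1$ plane star-forests. They asked what happens for other point sets. Anti\'c, Gli\v si\'c, and Milivoj\v cevi\'c~\cite{AGM} found sets for which $\lceil n/2\rceil+1$ plane star-forests suffice. They showed that for even $n$ such a set has at most $\lceil n/2\rceil+1$ extreme points, and conjectured the same for odd $n$.

Our first result shows that the theorem of~\cite{PSS} is a special case of a min-max formula. Call a geometric graph $G$ \emph{closed} if any two disjoint edges of $G$ (disjoint as segments) are opposite sides of a convex quadrilateral, both diagonals of which are edges of $G$. Let $\tau(G)$ be the smallest size of a vertex cover of $G$.

\begin{thm}\label{Thm1}
The minimum number of plane star-forests in a decomposition of a closed geometric graph $G$ is $\tau(G)$.
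\end{thm}

A complete convex geometric graph is closed and has $\tau=n-1$. It stays closed if we choose any family of arcs of consecutive vertices and delete all edges with both ends in one arc. For instance, a convex complete multipartite graph whose classes are arcs needs $n-s$ plane star-forests, where $s$ is the size of the largest class. Theorem~\ref{Thm1} also applies to sets with many interior points. Take a convex polygon, and put a point inside it very near the midpoint of each side. Every nonconvex quadruple contains one of the triples formed by a new point and the two ends of its side. Deleting the edges within these triples from the complete graph leaves a closed graph with $\tau=n-3$. So these sets need at least $n-3$ plane star-forests, although half of their points are interior.

For complete graphs, the same method gives a sharp bound.

\begin{thm}\label{Thm2}
Let $3\le c\le n$. If $c$ of the $n$ vertices of a complete geometric graph are in convex position, then every decomposition of it into plane star-forests has at least $\min\{c,n-1\}$ members.
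\end{thm}

Thus, $n-1$ plane star-forests are already necessary when all but one of the vertices are in convex position. We will see that for $n\ge6$ one cannot allow two exceptions. Theorem~\ref{Thm2} also proves the above conjecture of~\cite{AGM} for every odd $n\ge7$. (For $n=5$, the convex pentagon is a trivial exception.)
\smallskip

Pach, Saghafian, and Schnider also asked for the minimum number of plane $k$-star-forests in a decomposition of a complete geometric graph, and showed that $\lceil3n/4\rceil$ is optimal for $k=2$. For abstract graphs they conjectured the lower bound $\frac{(k+1)n}{2k}$. Nie, Ren, and Wu~\cite{NRW} disproved this. They showed that the optimum is $5n/9$ for $k=3$ when $27$ divides $n$, and $n/2+2$ for $k\ge4$ when $n>2k$ and $n\equiv4\pmod{12}$. The geometric version of the conjecture is stated as open in~\cite{AGM}, where the construction gives $\frac{(k+1)n}{2k}+O(1)$ plane $k$-star-forests.

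Let $f_k(n,h)$ be the least $t$ such that some complete geometric graph with $n$ vertices and exactly $h$ extreme points can be decomposed into $t$ plane $k$-star-forests. The value is $n-1$ if $k=1$ or $h=n$. The next theorem covers all other cases.

\begin{thm}\label{Thm3}
Let $3\le h<n$. Then
\begin{enumerate}[label=(\roman*)]
\item $f_2(n,h)=\max\{h,\lceil 3n/4\rceil\}$;
\item $\max\{h,\lceil 5n/9\rceil\}\le f_3(n,h)\le\max\{h,\lceil(5n+10)/9\rceil\}$;
\item for every $k\ge4$,
\[
f_k(n,h)=\begin{cases}
\max\{h,\ n/2+2\}&\text{if $n$ is even and $n>2k$,}\\
\max\{h,\ \lceil n/2\rceil+1\}&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{thm}

With no restriction on the number of stars, the answer is therefore $\max\{h,\lceil n/2\rceil+1\}$. Theorem~\ref{Thm3} shows that the geometric version of the conjecture fails for every $k\ge3$. Moreover, apart from the term $h$, the lower bounds hold for abstract graphs. Hence, (iii) with $h=3$ also gives the minimum number of $k$-star-forests in a decomposition of $K_n$, for all $k\ge4$ and all $n\ge4$.

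Theorems~\ref{Thm1} and~\ref{Thm2} are proved in Section~\ref{sec:2}, and Theorem~\ref{Thm3} in Section~\ref{sec:3}.

\section{Tight edges--Proofs of Theorems~\ref{Thm1} and~\ref{Thm2}}\label{sec:2}
Given a decomposition into star-forests, fix a center in each star and direct every edge from the center to the leaf. We regard the forests as colors.

The proof in~\cite{PSS} recolors edges until a spanning star appears. Instead, we keep the coloring and find many edges that must have different colors. To select them, we assign radii to the vertices. Write $|xy|$ for the length of the segment $xy$.

\begin{lem}\label{radii}
For every orientation of a geometric graph with vertex set $V$, there is a function $r:V\to[0,\infty)$ such that
\begin{enumerate}[label=(\alph*)]
\item $r(x)+r(y)\ge|xy|$ for every edge $xy$;
\item every vertex $x$ with $r(x)>0$ has an outgoing edge $xy$ with $r(x)+r(y)=|xy|$.
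\end{enumerate}
\end{lem}

\begin{proof}
Let $L$ be the diameter of $V$. Define a continuous map $\Phi$ from the cube $[0,L]^V$ to itself by
\[
\Phi(r)(x)=\max\bigl(\{0\}\cup\{\,|xy|-r(y):\ xy\text{ is an edge directed from $x$ to $y$}\}\bigr).
\]
By Brouwer's theorem, $\Phi$ has a fixed point $r$. The equation $r(x)=\Phi(r)(x)$ gives (a) for the edges leaving $x$, and it gives (b) for $x$. \qed
\end{proof}

Edges with equality in (a) are called \emph{tight}. If $G$ is closed, any two tight edges meet. This is the classical argument showing that two diameters of a point set meet~\cite{HoP34}, and it is closely related to the thrackle triangulation of De Loera, Sturmfels, and Thomas~\cite{DST95}. The role of the fixed point is to provide tight edges with distinct centers.

\begin{proof}[of Theorem~\ref{Thm1}]
Stars centered at the vertices of a smallest vertex cover give a decomposition into $\tau(G)$ plane stars.

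Conversely, consider a decomposition of $G$ into plane star-forests, directed as above, and apply Lemma~\ref{radii}. By (a), the set $C=\{x:r(x)>0\}$ is a vertex cover. For each $x\in C$, choose a tight edge $e_x$ leaving $x$. It is enough to show that these $|C|$ edges have different colors.

Suppose that $e_x=xy$ and $e_{x'}=x'y'$ have the same color, where $x\ne x'$. Their centers differ, so they belong to different stars of a plane star-forest, and hence they are disjoint. As $G$ is closed, they are opposite sides of a convex quadrilateral whose diagonals $g,g'$ are edges of $G$. Applying (a) to $g$ and $g'$, we obtain
\[
|g|+|g'|\le r(x)+r(y)+r(x')+r(y')=|xy|+|x'y'|.
\]
But the diagonals of a convex quadrilateral are together strictly longer than two opposite sides, by the triangle inequality at their crossing point. This is a contradiction. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{Thm2}]
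For $c=n$, apply Theorem~\ref{Thm1}. Let $c<n$, and let $Q$ be a set of $c$ vertices in convex position. The complete graph on $Q$ is closed, and it inherits colors and directions from the given decomposition. Choose $r$ and the edges $e_x$ for this graph as in the previous proof. If $r$ is positive on all of $Q$, we have found $c$ edges of different colors.

Otherwise, $r(z)=0$ for some $z\in Q$. By (a), we have $r(x)\ge|xz|>0$ for every $x\in Q\setminus\{z\}$. For distinct $x,y\in Q\setminus\{z\}$, it follows that
\[
r(x)+r(y)\ge|xz|+|yz|>|xy|,
\]
so $xy$ is not tight. Consequently, all $c-1$ edges $e_x$ end at $z$. This means that $z$ is a leaf in $c-1$ different forests, and none of them contains an edge joining $z$ to a vertex outside $Q$. Since $c<n$, there is such an edge, and it needs one more color. \qed
\end{proof}

\section{Plane $k$-Star-Forests--Proof of Theorem~\ref{Thm3}}\label{sec:3}
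Theorem~\ref{Thm2} gives $f_k(n,h)\ge h$. The other lower bounds follow from these known facts about the abstract graph $K_n$, $n\ge4$.
\begin{itemize}
\item A decomposition into star-forests has at least $\lceil n/2\rceil+1$ members~\cite{AkK85}.
\item If $n\ge6$ is even, every decomposition into $n/2+1$ star-forests has a perfect matching among its members~\cite[Theorem 1]{AGM}. For $n>2k$, this member is not a $k$-star-forest.
\item A decomposition into $2$-star-forests has at least $\lceil3n/4\rceil$ members~\cite{PSS}.
\item A decomposition into $3$-star-forests has at least $5n/9$ members~\cite[Section 2.1]{NRW}.
\end{itemize}
The rest of this section is devoted to the upper bounds.

\begin{defin}
Let $t\ge3$ and $d\ge1$. The pair $(t,d)$ is \emph{$k$-good} if $f_k(t+d,h)\le t$ for every $h$ with $3\le h\le t$.
\end{defin}

A new vertex can be placed inside the convex hull or just outside one of its sides, and its edges form one new star. This yields the following.

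\begin{obs}\label{pad}
If $(t,d)$ is $k$-good, then so is $(t+1,d)$.
\end{obs}

\begin{lem}\label{good}
For every $d\ge1$,
\begin{enumerate}[label=(\alph*)]
\item $(3d,d)$ is $2$-good;
\item $(d+2,d)$ is $(d+1)$-good;
\item $(d+3,d)$ is $4$-good;
\item $(\lceil5(d+2)/4\rceil,d)$ is $3$-good.
\end{enumerate}
\end{lem}

Parts (a) and (b) are essentially the constructions of~\cite{PSS} and~\cite{AGM}, respectively. Parts (c) and (d) are new. Let us first see that the lemma suffices.

\begin{proof}[of Theorem~\ref{Thm3}]
Let $t$ be the claimed upper bound, and put $d=n-t$. If $d\le1$, use $n-1$ stars. Otherwise, since $h\le t$, it is enough to show that $(t,d)$ is $k$-good. We use Observation~\ref{pad} throughout. In (i) we have $t\ge3d$, and (a) applies. In (ii) we have $9t\ge5(t+d)+10$, that is, $t\ge5(d+2)/4$, and (d) applies. In (iii) we have $t\ge d+2$. If $t\ge d+3$, then (c) applies. If $t=d+2$, then $n=2d+2$ is even and $t=n/2+1$. Hence, $n\le2k$, so $d+1\le k$, and (b) applies. \qed
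\end{proof}

For (b)--(d), we use a variant of the ``staircase'' point sets of~\cite{AGM}. Let $V=A\cup B$ be a finite set of positive integers, partitioned into two classes. Assume that
\begin{equation}\label{ends}
\min A<\max B<\max A.
\end{equation}
Put $x_i=2^{2^i}$. Represent $b\in B$ by the point $(x_b,x_b^2)$ of the parabola $y=x^2$, and $a\in A$ by the point $(0,-x_a^2)$ of the $y$-axis. We will perturb these points into general position later. Inequalities between vertices always refer to the integers.

For $b<b'$ in $B$, the line $bb'$ meets the $y$-axis at height $-x_bx_{b'}$. Since $x_{b'-1}^2<x_bx_{b'}<x_{b'}^2$,
\begin{equation}\label{side}
\text{a point $a\in A$ lies above the line $bb'$ if $a<b'$, and below it if $a>b'$.}
\end{equation}
An edge is an \emph{$A$-edge}, a \emph{$B$-edge}, or \emph{mixed}, according to the classes of its ends.

\begin{defin}\label{tame}
A star-forest on $V$ is \emph{tame} if it satisfies the following conditions.
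\begin{enumerate}[label=(T\arabic*),leftmargin=*]
\item Its $A$-edges, if any, join a single center $a^*$ to larger vertices, and no mixed edge has its $A$-end larger than $a^*$.
\item No two of its $B$-edges have alternating ends. If $ba$ is a mixed edge and $b\in B$ is strictly between the ends of a $B$-edge, then $a>b$.
\item If $ba$ and $b'a'$ are mixed edges of different stars, with $b<b'$ in $B$, then $a'<\min\{a,b'\}$ or $a'>\max\{a,b'\}$.
\end{enumerate}
\end{defin}

\begin{lem}\label{realize}
If the complete graph on $V$ can be decomposed into $t$ tame $k$-star-forests, then $f_k(|V|,h)\le t$ for every $h$ with $3\le h\le|A|+1$.
\end{lem}

\begin{proof}
First we show that edges of different stars of a tame forest are disjoint. An $A$-edge lies on the $y$-axis. It misses all $B$-edges, and by (T1) it misses the mixed edges of the other stars. Two $B$-edges of different stars are disjoint by (T2), as $B$ is in convex position.

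Consider a $B$-edge $b_1b_2$ with $b_1<b_2$, and a mixed edge $ba$ of another star. If $b<b_1$, their projections to the $x$-axis are disjoint. If $a>b$, then $a$ lies below the tangent to the parabola at $b$, so this tangent separates the two edges. By (T2), the only remaining case is that $b>b_2$ and $a<b$. Then, by~\eqref{side}, the edge $ba$ passes above both $b_1$ and $b_2$, so it misses $b_1b_2$.

Finally, consider mixed edges $ba$ and $b'a'$ of different stars, with $b<b'$. At $x=0$, the second edge is above the first if and only if $a'<a$. At $x=x_b$, by~\eqref{side}, it is above the first if and only if $a'<b'$. By (T3), the two answers agree, so the edges are disjoint.
\smallskip

Disjointness of segments persists under small perturbations. Hence, all forests are plane after any sufficiently small perturbation into general position. It remains to adjust the convex hull. Let $z=\max B$. For any other $b\in B$, by~\eqref{ends} and~\eqref{side}, the line $bz$ meets the $y$-axis strictly between the points $\min A$ and $\max A$. Thus, the convex hull is the triangle spanned by $\min A$, $\max A$, and $z$, and it contains the rest of $B$ in its interior. The other $|A|-2$ points of $A$ lie on its vertical side. Move $h-3$ of them slightly to the left, onto a strictly convex arc from $\min A$ to $\max A$, and move the others slightly to the right. A further small perturbation gives a set in general position with exactly $h$ extreme points. \qed
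\end{proof}

We write $[v:X]$ for the star with center $v$ and set of leaves $X$. We also write $A_{\le j}=\{a\in A:a\le j\}$, and so on. Integers not in $V$ are ignored, together with all edges at them; this does not affect tameness. To check that all edges are covered, the following rule is convenient. A vertex $v$ \emph{owns} its edges to the larger vertices of its own class, and its edges to the smaller vertices of the other class. Every edge has exactly one owner.

\begin{proof}[of Lemma~\ref{good}]
\textbf{(a)} Let $3\le h\le3d$. Take clusters $X_1,X_2,X_3$ very near the vertices of an equilateral triangle and a cluster $X_4$ very near its center, each with $d$ points. We can arrange for exactly $h$ extreme points: put $h$ points on the circumcircle, between $1$ and $d$ from each outer cluster, and all other points inside their convex hull. Consider the three splittings
\[
(X_1,X_2\mid X_3,X_4),\qquad(X_2,X_3\mid X_4,X_1),\qquad(X_1,X_3\mid X_2,X_4).
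\]
For each splitting and each $i\le d$, form a forest of two stars: in both pairs, join the $i$th point of the first cluster to all other points of the pair. These $3d$ forests are plane and cover all edges. Keep each edge in only one of them.
\smallskip

\noindent\textbf{(b)} Let $m=d+1$ and $V=\{1,\ldots,2m\}$, where $A$ consists of the even numbers and $B$ of the odd ones. For each $b\in B$, take the forest
\[
[b:A_{<b}\cup B_{>b}],\qquad[b+1:B_{<b}\cup A_{>b+1}].
\]
The remaining edges $\{b,b+1\}$ form a matching with $m$ components. All $m+1$ forests are tame, and $|A|+1=m+1$. Now apply Lemma~\ref{realize}.
\smallskip

\noindent\textbf{(c)} Let $m=d+2$ and $V=\{2,\ldots,2m\}$, with the same classes as in (b). For each even $a$ with $2\le a\le2m+2$, take the four vertex-disjoint stars
\[
[a-3:A_{<a-3}],\quad[a-2:B_{<a-3}],\quad[a:\{a-1\}\cup A_{>a}],\quad[a+1:B_{>a+1}].
\]
The edges owned by an odd vertex appear in its stars of the first and fourth kind, and those owned by an even vertex appear in its stars of the second and third kind. So we have a decomposition into $m+1$ forests.

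Condition (T1) holds with $a^*=a$. Condition (T2) holds because all $B$-edges start at $a+1$, beyond the ends of all mixed edges. For (T3), the mixed edges of the second star have smaller $B$-ends than those of the first, and the $A$-ends of the first star are smaller than both $a-3$ and $a-2$. The only other mixed edge is $\{a-1,a\}$. It has the largest $B$-end, and $a$ exceeds all other ends of mixed edges. As $|V|=2d+3$ and $|A|+1=d+3$, Lemma~\ref{realize} applies.
\smallskip

\noindent\textbf{(d)} Let $m\ge1$ and $V=\{1,\ldots,9m-1\}\setminus\{3\}$. Let $B$ consist of the elements congruent to $1,3,4$, or $7$ modulo $9$, and let $A$ consist of the others. For each \emph{block} $i=0,\ldots,m-1$, take the following five forests, where a number $j$ stands for the vertex $9i+j$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c@{\quad}l@{\quad}l@{\quad}l}
F_1: & [1:A_{\le0}\cup\{3,4\}] & [2:B_{\le-2}\cup A_{\ge5}] & [12:B_{\ge13}]\\
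F_2: & [4:A_{\le2}\cup B_{\ge7}] & [5:B_{\le1}] & [6:\{3\}\cup A_{\ge8}]\\
F_3: & [3:A_{\le2}] & [6:B_{\le1}\cup\{4\}] & [8:\{7\}\cup A_{\ge9}]\\
F_4: & [7:A_{\le6}\cup B_{\ge10}] & [8:B_{\le4}] & [9:A_{\ge11}]\\
F_5: & [0:B_{\le-2}] & [1:\{2\}\cup B_{\ge7}] & [5:\{3,4\}\cup A_{\ge6}]
\end{array}
\]
The three stars in each row are vertex-disjoint. Every edge appears exactly once, in a star centered at its owner, with one exception per block: the edge $\{1,2\}$ appears in the star of $F_5$ centered at $1$. Here the $B$-edges owned by $3$ appear in $F_1$ of the previous block, and the mixed edges owned by $9$ appear in $F_5$ of the next block. This causes no problem in the first and last blocks, because the integers $3$ and $9m$ are not in $V$.

We check that the forests are tame. Condition (T1) holds with $a^*=2,6,8,9,5$, respectively. The only $B$-edges of a forest that do not share an end are in $F_1$, where those at $1$ precede those at $12$. The only mixed edges whose $B$-end is strictly between the ends of a $B$-edge of the same forest are $\{3,5\}$ and $\{4,5\}$ in $F_5$, and their $A$-end is the larger one. This proves (T2). For (T3), we list the mixed edges as pairs $(b,a)$, in increasing order of $b\in B$:
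\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c@{\quad}l}
F_1: & ({\le}{-2},\,2),\ \ (1,\,{\le}0)\\
F_2: & ({\le}1,\,5),\ \ (3,\,6),\ \ (4,\,{\le}2)\\
F_3: & ({\le}1,\,6),\ \ (3,\,{\le}2),\ \ (4,\,6),\ \ (7,\,8)\\
F_4: & ({\le}4,\,8),\ \ (7,\,{\le}6)\\
F_5: & ({\le}{-2},\,0),\ \ (1,\,2),\ \ (3,\,5),\ \ (4,\,5).
\end{array}
\]
In every pair $(b',a')$, the vertex $a'$ is either smaller than $b'$ and all earlier $A$-ends from other stars, or larger than all of these. This is (T3).

We now have $5m$ tame $3$-star-forests, with $|V|=9m-2$ and $|A|+1=5m$. This settles the case $d=4m-2$. In general, write $d=4m-2-s$ with $m\ge1$ and $0\le s\le3$. Note that $s\le1$ if $m=1$. From the last block, delete the first $s$ of the vertex pairs
\[
\{7,8\},\qquad\{3,6\},\qquad\{4,5\}.
\]
These deletions successively remove all centers of the forests $F_4$, $F_3$, and $F_2$ of that block. Each pair contains one vertex of $A$, and~\eqref{ends} remains true. We are left with $t=5m-s$ tame forests, where $|V|=t+d$ and $|A|+1=t$. Since $t=\lceil5(d+2)/4\rceil$, Lemma~\ref{realize} completes the proof. \qed
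\end{proof}

Two questions remain open. The bounds on $f_3(n,h)$ coincide for $h\ge\lceil(5n+10)/9\rceil$, but for smaller $h$ they may differ by $1$ or $2$. Also, Theorem~\ref{Thm2} is optimal in terms of the number of points in convex position, but it does not describe all point sets that require $n-1$ plane star-forests. By the argument for Observation~\ref{pad}, the family of these sets is closed under taking subsets. This suggests the following.

\begin{prob}
Is there a constant $N$ such that a set of $n$ points in general position requires $n-1$ plane star-forests whenever each of its subsets $S$ with $|S|\le N$ requires $|S|-1$?
\end{prob}

\end{document}
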